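\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Sharp boundary modulus for nonlocal Dirichlet problems]{The sharp boundary modulus of continuity for nonlocal Dirichlet problems of order $2s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem $Lu=f$ in $\Omega$, $u=g$ in $\R^N\setminus\Omega$, for any symmetric L\'evy operator $L$ with symbol comparable to $|\xi|^{2s}$. We bound the modulus of continuity of $u$ in terms of $g$, $\partial\Omega$ and the symbol, and we show that the bound is optimal, up to constants, for each single operator. This gives $C^{0,\alpha}$ regularity for $\alpha<s$ in $C^1$ domains, the order of the loss of exponent in flat Lipschitz domains, and a necessary and sufficient condition for the $C^{0,s}$ estimate. In particular, the $2s$-Dini condition of Grubb suffices for all operators of order $2s$ and cannot be weakened: for $s\le1/2$, $C^{0,s}$ regularity may fail in $C^{1,\mathrm{Dini}}$ domains.
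\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded open set. We are interested in the regularity up to the boundary for the problem
\begin{equation}\label{eq:P}
\left\{\begin{array}{rcll}
Lu&=&f\quad&\text{in }\Omega\\
u&=&g\quad&\text{in }\R^N\setminus\Omega,
\end{array}\right.
\end{equation}
where
\begin{equation}\label{eq:L}
Lu(x)=\int_{\R^N}\Big(u(x)-\frac{u(x+y)+u(x-y)}2\Big)\nu(dy)
\end{equation}
and $\nu$ is a symmetric nonnegative measure. Our only assumption on $L$ is that its symbol $m(\xi)=\int(1-\cos\xi\cdot y)\,\nu(dy)$ satisfies
\begin{equation}\label{eq:m}
\lambda|\xi|^{2s}\le m(\xi)\le\Lambda|\xi|^{2s},\qquad s\in(0,1),\quad 0<\lambda\le\Lambda.
\end{equation}
Thus $\nu$ need not be homogeneous or absolutely continuous.

Audrito and Ros-Oton \cite{AR} proved that $C^{0,\alpha}$ exterior data, $\alpha<s$, give $C^{0,\alpha}(\overline\Omega)$ solutions when $\Omega$ is $C^1$ and the kernel is homogeneous and comparable to $|y|^{-N-2s}$. They also showed that this fails for $\alpha=s$. For zero exterior data and comparable kernels, Ros-Oton and Weidner \cite{RW} removed the homogeneity, obtaining $C^{0,s-\varepsilon}$ estimates in flat Lipschitz domains and $C^{0,s}$ estimates in $C^{1,\gamma}$ domains. See also \cite[Section 2.6]{FR} for stable operators, \cite{BKS,Pr} for Reifenberg flat domains, and \cite{KLW} for small exponents under a capacity density condition.

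The closest results to ours concern $C^{1,\omega}$ domains. For $\delta\in(0,1]$ set
\[
\Phi_s(\delta)=\delta^{2s}\ \text{ if }s<\tfrac12,\qquad
\Phi_s(\delta)=\delta\log(3/\delta)\ \text{ if }s=\tfrac12,\qquad
\Phi_s(\delta)=\delta\ \text{ if }s>\tfrac12.
\]
For homogeneous $\nu$, Grube \cite{G1} proved $C^{0,s}$ regularity under the $2s$-Dini condition
\begin{equation}\label{eq:2sDini}
\int_0^1\Phi_s(\omega(t))\,\frac{dt}t<\infty,
\end{equation}
and asked whether this condition is necessary. In \cite{G2} he treated general moduli for $g$ in that setting, and showed sharpness with respect to $g$ for $(-\Delta)^s$ in a ball. Cho and Song \cite{CS} showed that the usual Dini condition is optimal for stable operators with kernels comparable to $|y|^{-N-2s}$. For the whole class \eqref{eq:m}, Grube and Ros-Oton \cite{GR} recently proved $C^{0,s}$ regularity, with $g$ vanishing near the boundary point, under the stronger condition $\int_0^1\omega(t)^s\,dt/t<\infty$.

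\subsection{The local case}
Let $u$ be harmonic in a $C^{1,\omega}$ domain and vanish on the boundary near $z\in\partial\Omega$. The following facts are known (see \cite{To} and the references there).
\begin{itemize}
\item[(a)] One has $|u|\le Cr\exp\big(C\int_r^1\omega(t)\,dt/t\big)$ in $\Omega\cap B_r(z)$.
\item[(b)] The Dini condition on $\omega$ is necessary and sufficient for Lipschitz estimates.
\end{itemize}
We will find the counterparts of (a) and (b) for every operator \eqref{eq:L}-\eqref{eq:m}. For $s\le1/2$ they depend on the operator, and not only on its order.

\subsection{Our results}
Throughout, $L$ is as in \eqref{eq:L}-\eqref{eq:m}. Unless stated otherwise, $c$ and $C$ are positive \emph{universal} constants, that is, they depend only on $N,s,\lambda,\Lambda$. Since \eqref{eq:m} is scale invariant, we always assume $\operatorname{diam}\Omega\le1$. The data are Borel functions with
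\begin{equation}\label{eq:data}
|g(x)-g(z)|\le\eta(|x-z|)\quad\text{for }x\notin\Omega,\ z\in\partial\Omega,\qquad |f|\le\eta(1),
\end{equation}
where $\eta$ is nondecreasing, $\eta(0)=\eta(0^+)=0$, and $\int_1^\infty\eta(t)t^{-1-2s}dt<\infty$.

We start with the range $\alpha<s$, where flatness from one side is enough.

\begin{thm}[$\alpha<s$]\label{thm:flat}
Let $\alpha\in(0,s)$. There is $\delta>0$, depending only on $N,s,\lambda,\Lambda,\alpha$, with the following property. Assume that there is $\rho_0\in(0,1]$ such that, for all $z\in\partial\Omega$ and $\rho\le\rho_0$, some unit vector $n$ satisfies
\[
\Omega\cap B_\rho(z)\subset\{x:(x-z)\cdot n>-\delta\rho\}.
\]
If \eqref{eq:data} holds with $\eta(t)=C_0t^\alpha$, then the solution of \eqref{eq:P} satisfies $[u]_{C^{0,\alpha}(\overline\Omega)}\le CC_0$, where $C$ depends only on $N,s,\lambda,\Lambda,\alpha,\rho_0$.
\end{thm}

Our main results are quantitative. Given a nondecreasing $\omega:(0,1]\to(0,1]$, we assume that for each $z\in\partial\Omega$ there is a unit vector $n$ with
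\begin{equation}\label{eq:omega}
(x-z)\cdot n\ge-|x-z|\,\omega(|x-z|)\qquad\text{for all }x\in\Omega.
\end{equation}
This covers convex, $C^1$ and Lipschitz domains. For $|n|=1$, $\rho>0$ and $\delta\in(0,1]$ we define
\begin{equation}\label{eq:Theta}
\Theta_n(\rho,\delta)=\frac1{2\pi|B_{1/\rho}|}\int_{B_{1/\rho}}\int_\R\log\frac{m\big(\xi+tn/(\delta\rho)\big)}{m\big(tn/(\delta\rho)\big)}\,\frac{dt}{1+t^2}\,d\xi,
\end{equation}
and
\[
\cE_n(r,R)=\int_r^R\Theta_n(\rho,\omega(\rho))\,\frac{d\rho}\rho,\qquad \cE(r,R)=\sup_{|n|=1}\cE_n(r,R).
\]
The number $\Theta_n(\rho,\delta)$ measures the decay that is lost at scale $\rho$ when a half-space is opened by an angle $\delta$.

\begin{thm}[Modulus of continuity]\label{thm:upper}
Assume \eqref{eq:data} and \eqref{eq:omega}. Then, for $x,\bar x\in\overline\Omega$ and $r=|x-\bar x|>0$, the solution of \eqref{eq:P} satisfies
\[
|u(x)-u(\bar x)|\le Cr^s\int_r^\infty\frac{\eta(t)}{t^{1+s}(1+t)^s}\,e^{C\cE(r,t\wedge1)}\,dt.
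\]
\end{thm}

This is optimal for each $L$, except for the values of the two constants.

\begin{thm}[Optimality]\label{thm:lower}
Let $\omega$ and $\eta$ be concave, and let $|n|=1$. There is a domain $\Omega$ satisfying \eqref{eq:omega}, with $0\in\partial\Omega$, such that the solution with $f=0$ and $g(x)=\eta(|x|)$ satisfies
\[
u(rn)-u(0)\ge c\,r^s\int_r^1\frac{\eta(t)}{t^{1+s}}\,e^{c\,\cE_n(r,t)}\,dt\qquad\text{for }0<r\le c.
\]
For the same values of $r$, the solution with $f=1$ and $g=0$ satisfies $u(rn)\ge c\,r^se^{c\,\cE_n(r,1)}$.
\end{thm}

To apply these theorems we need the size of $\Theta_n$.

\begin{Proposition}\label{prop:Theta}
Let $|n|=1$, $\rho>0$ and $0<\delta'\le\delta\le1$. Then:
\begin{itemize}
\item[(i)] $c\delta\le\Theta_n(\rho,\delta)\le C\Phi_s(\delta)$.
\item[(ii)] If $\nu(dy)\le\Lambda|y|^{-N-2s}dy$, then $\Theta_n(\rho,\delta)\le C\delta$.
\item[(iii)] If $L=\sum_{i}(-\partial_{ii})^s$ and $n=e_N$, then $\Theta_n(\rho,\delta)\ge c\Phi_s(\delta)$.
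\item[(iv)] $\Theta_n(\rho,\delta')\le\Theta_n(\rho,\delta)\le C(\delta/\delta')\Theta_n(\rho,\delta')$.
\end{itemize}
\end{Proposition}

We obtain a characterization of the endpoint estimate.

\begin{Corollary}[$\alpha=s$]\label{cor:s}
Fix $L$, and let $\omega$ and $\eta\not\equiv0$ be concave. The seminorms $[u]_{C^{0,s}(\overline\Omega)}$ are bounded uniformly over all $\Omega,f,g$ satisfying \eqref{eq:data}-\eqref{eq:omega} if and only if
\[
\int_0^1\frac{\eta(t)}{t^{1+s}}\,dt<\infty\qquad\text{and}\qquad\cE(0,1)<\infty.
\]
For every $L$, the condition $\cE(0,1)<\infty$ follows from \eqref{eq:2sDini} and implies the Dini condition $\int_0^1\omega(t)\,dt/t<\infty$. It is equivalent to the Dini condition if $s>1/2$ or $\nu(dy)\le\Lambda|y|^{-N-2s}dy$. It is equivalent to \eqref{eq:2sDini} if $L=\sum_i(-\partial_{ii})^s$.

For this last operator and any $s\le1/2$, there is a bounded $C^{1,\mathrm{Dini}}$ domain in which the solution with $f=1$, $g=0$ is not in $C^{0,s}(\overline\Omega)$.
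\end{Corollary}

Hence, for the global $C^{0,s}$ estimate, the condition of \cite{GR} can be relaxed to \eqref{eq:2sDini} and no further. This also answers the question in \cite{G1}. Finally, we find the order of the loss of exponent in flat Lipschitz domains.

\begin{Corollary}[$\partial\Omega\in\mathrm{Lip}$]\label{cor:Lip}
Assume \eqref{eq:omega} with $\omega\le\delta\le1$ on $(0,\rho_0]$. Then, for $0<\alpha<s-C\Phi_s(\delta)$, data with $\eta(t)=C_0t^\alpha$ give solutions in $C^{0,\alpha}(\overline\Omega)$. For $L=\sum_i(-\partial_{ii})^s$ this is false in general when $\alpha>s-c\Phi_s(\delta)$.

For each $L$ with $\nu(dy)\le\Lambda|y|^{-N-2s}dy$, both statements hold with $\delta$ in place of $\Phi_s(\delta)$.
\end{Corollary}

Let us describe the proofs. As in \cite{G2}, we reduce the problem to the decay of the harmonic measure of the complement of a ball. As in \cite{GR}, we compare $\Omega$ with a half-space at each dyadic scale. The new point is that we determine, up to constants, the error made in this comparison, which is the harmonic measure of a thin and distant layer under a half-space. Its Fourier transform is given by a Wiener--Hopf identity, and this is where $\Theta_n$ comes from (Lemma \ref{lem:key}).

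\begin{Remark}
Let $X$ be the L\'evy process with $\E_0e^{i\xi\cdot X_t}=e^{-tm(\xi)}$, and let $\tau=\inf\{t\ge0:X_t\notin\Omega\}$. By the solution of \eqref{eq:P} we mean
\begin{equation}\label{eq:u}
u(x)=\E_x\Big[g(X_\tau)+\int_0^\tau f(X_t)\,dt\Big].
\end{equation}
It solves \eqref{eq:P} in the sense of distributions. When it is continuous on $\overline\Omega$, it is the only distributional solution with this property; see Lemma \ref{lem:sol}.
\end{Remark}

Section \ref{sec:prelim} contains the proof of Proposition \ref{prop:Theta} and the estimates in a half-space. Theorems \ref{thm:flat} and \ref{thm:upper} are proved in Section \ref{sec:upper}, and Theorem \ref{thm:lower} and the corollaries in Section \ref{sec:lower}.

\section{Preliminary results}\label{sec:prelim}

We write $\PP,\E$ for $\PP_0,\E_0$, and $\asymp$ for comparability with universal constants. Given a unit vector $n$, we set $x_n=x\cdot n$, $x'=x-x_nn$, $H=\{x_n<0\}$ and $\Theta=\Theta_n$. We also set $d(x)=\operatorname{dist}(x,\Omega^c)$, $\sigma_R=\inf\{t\ge0:|X_t|\ge R\}$, and
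\[
W(x)=\frac1{|B_1|}\int_{B_1}(1-\cos\xi\cdot x)\,d\xi\asymp1\wedge|x|^2.
\]

We first recall some standard bounds. We have
\begin{equation}\label{eq:nu}
\int\big(1\wedge|y/r|^2\big)\,\nu(dy)\le Cr^{-2s},\qquad \nu(B_r^c)\asymp r^{-2s}.
\end{equation}
The upper bounds follow by averaging $m$ over $B_{1/r}$. The lower one then follows from $\lambda(\varepsilon/r)^{2s}\le C\varepsilon^2r^{-2s}+2\nu(B_r^c)$ with $\varepsilon$ small. By \eqref{eq:nu} and Dynkin's formula for a smooth cutoff, every stopping time $T$ satisfies
\begin{equation}\label{eq:max}
\PP(\sigma_R\le T)\le CR^{-2s}\,\E T.
\end{equation}
By Fourier inversion, $X_t$ has a density $p_t$ with $p_t\le p_t(0)\asymp t^{-N/2s}$ and $|\nabla p_t|\le Ct^{-(N+1)/2s}$. Using this, and Fourier inversion in one variable, we get
\begin{equation}\label{eq:heat}
p_t\ge ct^{-N/2s}\ \text{ in }B_{ct^{1/2s}},\qquad \PP(X_t\cdot n\in I)\le C|I|\,t^{-1/2s}\ \text{ for intervals }I.
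\end{equation}
The Ikeda--Watanabe formula \cite{IW} states that $\PP_x(X_\tau\in A)=\E_x\int_0^\tau\nu(A-X_t)dt$ if $x\in\Omega$ and $\operatorname{dist}(A,\Omega)>0$. Hence
\begin{equation}\label{eq:far}
\PP_x(|X_\tau-z|\ge t)\asymp t^{-2s}\,\E_x\tau\qquad\text{for }x\in\Omega,\ z\in\partial\Omega,\ t\ge2.
\end{equation}
In particular $\E_x\tau\le C$, and \eqref{eq:u} is well defined. Finally, we will use the interior estimate \cite[Theorem 2.4.3]{FR}: a bounded function $v$ with $Lv\in L^\infty(B_1)$ in the sense of distributions satisfies
\begin{equation}\label{eq:int}
[v]_{C^{0,s}(B_{1/2})}\le C\big(\|v\|_{L^\infty(\R^N)}+\|Lv\|_{L^\infty(B_1)}\big).
\end{equation}

\begin{Lemma}\label{lem:sol}
The function \eqref{eq:u} is continuous in $\Omega$ and solves \eqref{eq:P} in the sense of distributions. At most one distributional solution is continuous on $\overline\Omega$.
\end{Lemma}

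\begin{proof}
By \eqref{eq:far} and truncation, we may assume that $g$ is bounded. By the Markov property and \eqref{eq:max}, $p_t*u\to u$ locally uniformly in $\Omega$ as $t\to0$, so $u$ is continuous there. If $d(x)>r$, then
\[
u(x)=\E\Big[u(x+X_{\sigma_r})+\int_0^{\sigma_r}f(x+X_t)\,dt\Big].
\]
The mollifications $u_\varepsilon,f_\varepsilon$ satisfy the same identity if $d(x)>r+\varepsilon$. Using Dynkin's formula and letting $r\to0$, we get $Lu_\varepsilon=f_\varepsilon$ in $\{d>\varepsilon\}$. Thus $Lu=f$ in $\Omega$.

If $w$ is the difference of two solutions which are continuous on $\overline\Omega$, then Dynkin's formula gives $\sup|w_\varepsilon|\le\sup_{\{d\le\varepsilon\}}|w_\varepsilon|\to0$.
\end{proof}

We next rewrite $\Theta$ in physical variables. For $q\ge0$ let
\[
\Pi_q(dx)=\Big(\int_0^\infty e^{-qt}p_t(x)\,\frac{dt}t\Big)dx,\qquad\Pi=\Pi_0.
\]
By \eqref{eq:max} and the upper bound on $p_t$, we have $\Pi(B_{2\rho}\setminus B_\rho)\le C$. Therefore
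\begin{equation}\label{eq:near}
\int_{B_\rho}|x|\,\Pi(dx)\le C\rho.
\end{equation}
For $q>0$, Frullani's formula gives
\begin{equation}\label{eq:Fr}
\int(1-\cos\xi\cdot x)\,\Pi_q(dx)=\log\big(1+m(\xi)/q\big).
\end{equation}
Replace $\xi$ by $\xi+tn/a$, with $a>0$, and integrate against the Cauchy density in $t$. Since $\Pi_q$ is symmetric, we find
\begin{equation}\label{eq:Cauchy}
\int_H\big(1-e^{x_n/a}\cos\xi\cdot x\big)\Pi_q(dx)=\frac1{2\pi}\int_\R\log\Big(1+\frac{m(\xi+tn/a)}q\Big)\frac{dt}{1+t^2}.
\end{equation}
Subtracting the case $\xi=0$, letting $q\to0$ and averaging in $\xi$, we obtain
\begin{equation}\label{eq:ThetaPi}
\Theta(\rho,\delta)=\int_He^{x_n/(\delta\rho)}\,W(x/\rho)\,\Pi(dx).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:Theta}]
Replacing $m$ by $\rho^{2s}m(\cdot/\rho)$, we may assume $\rho=1$.

(i) By \eqref{eq:heat}, $\Pi\ge c\,dx$ in $B_c$. Since $N\ge2$, \eqref{eq:ThetaPi} gives $\Theta(1,\delta)\ge c\delta$.

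For the upper bound, the times $t\ge1$ in the definition of $\Pi$ contribute at most $C\delta$ to \eqref{eq:ThetaPi}, by \eqref{eq:heat}. The rest of $\Pi$ is bounded by $3\Pi_1$. Using \eqref{eq:Cauchy} with $q=1$, the inequality $\log v\le v-1$, and the symmetry $t\mapsto-t$, we get
\[
\Theta(1,\delta)\le C\delta+C\sup_{|\xi|\le1}I_\xi,\qquad I_\xi=\int_\R\frac{\Delta(t)}{1+m(tn)}\,\frac{\delta\,dt}{1+\delta^2t^2},
\]
where
\[
\Delta(t)=\frac{m(tn+\xi)+m(tn-\xi)}2-m(tn)=\int\cos(ty_n)(1-\cos\xi\cdot y)\,\nu(dy).
\]
Since $|\Delta|\le\Lambda$ and $m(tn)\ge\lambda|t|^{2s}$, we have $I_\xi\le C\Phi_s(\delta)$.

(ii) Both $(1+m(tn))^{-1}$ and $(1+\delta^2t^2)^{-1}$ are characteristic functions, so their product has a nonnegative cosine transform. Hence $I_\xi$ can only increase if, in the formula for $\Delta$, we replace $\nu$ by $\Lambda|y|^{-N-2s}dy$. Then $\Delta$ becomes a multiple of $|tn+\xi|^{2s}+|tn-\xi|^{2s}-2|t|^{2s}=O((1+|t|)^{2s-2})$, and so $I_\xi\le C\delta$.

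(iii) The coordinates of $X$ are independent stable processes. Using the first and the last one, we get $\E[W(X_t)e^{-|X_t\cdot n|/\delta}]\ge ct\,(1\wedge\delta t^{-1/2s})$ for $t\le1$. It remains to note that $\int_0^1(1\wedge\delta t^{-1/2s})\,dt\asymp\Phi_s(\delta)$.

(iv) Monotonicity is clear from \eqref{eq:ThetaPi}. Let $\beta(b)=\int_{\{|x_n|\le b\}}W\,d\Pi$. We claim that
\begin{equation}\label{eq:doub}
\beta(b)\le C(b/a)\beta(a)\qquad\text{for }0<a\le b,\ a\le1.
\end{equation}
Since $2\Theta(1,\delta)=\int_0^\infty e^{-v}\beta(v\delta)\,dv$, this gives $\Theta(1,\delta)\asymp\beta(\delta)$, and (iv) follows.

As in (i), $\beta(a)\ge ca$, so terms of size $Cb$ are harmless in \eqref{eq:doub}. By \eqref{eq:max}, there is a universal $M\ge1$ with $\PP(\sigma_{Mb}\le b^{2s})\le1/2$. By \eqref{eq:near}, the ball $B_{10Mb}$ contributes at most $Cb$ to $\beta(b)$. It remains to consider $A=\{|x_n|\le b,\ |x|\ge10Mb\}$.

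Given $t>0$, let $k=\lceil b^{2s}/t\rceil$, and write $X_{kt}$ as a sum of $k$ increments over time intervals of length $t$. Let $E_i$ be the event that the $i$-th increment lies in $A$ and all partial sums of the other $k-1$ increments lie in $B_{Mb}$. These events are disjoint. The second requirement is independent of the $i$-th increment and has probability at least $1/2$. On $E_i$ we have $|X_{kt}\cdot n|\le2Mb$.

Let $t'=t+M'b^{2s}$, with $M'$ universal and large. By \eqref{eq:heat}, the density of $X_{t'}-X_{kt}$ is at least $cb^{-N}$ in $B_{4Mb}$. So on $E_i$, with conditional probability at least $ca/b$, this last increment lies in $B_{4Mb}$ and $|X_{t'}\cdot n|\le a$. In that case $|X_{t'}|$ is at least half the norm of the $i$-th increment. Summing over $i$ and using $kt\ge ct'$, we find
\[
\frac1t\,\E[W(X_t);X_t\in A]\le C\,\frac ba\,\frac1{t'}\,\E[W(X_{t'});|X_{t'}\cdot n|\le a].
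\]
Integrating in $t$ proves \eqref{eq:doub}.
\end{proof}

Since $\Phi_s(\delta)\le C\delta^s$, part (i) and \eqref{eq:ThetaPi} give
\begin{equation}\label{eq:strip}
\int_{H\setminus B_\rho}e^{x_n/a}\,\Pi(dx)\le C(a/\rho)^s\qquad\text{for }a\le\rho.
\end{equation}

We now turn to the half-space. For $y>0$, and for the process started at $0$, let
\[
T=\inf\{t:X_t\cdot n\le-y\},\qquad Z=X_T.
\]
For $q>0$ we have $\int(1\wedge|x|)\,d\Pi_q<\infty$. Let $S$ be the sum of the points of a Poisson process on $H$ with intensity $\Pi_q$. For $\chi(x)=e^{x_n/a+i\xi\cdot x}$, with $a\in(0,\infty]$, we have
\begin{equation}\label{eq:S}
\E\chi(S)=\exp\int_H(\chi-1)\,d\Pi_q.
\end{equation}
The next lemma is a multidimensional form of the Pecherskii--Rogozin identity \cite{PR}; see \cite{TT} for related formulas. We include a short proof.

\begin{Lemma}\label{lem:PR}
With this notation,
\[
1-\E[e^{-qT}\chi(Z)]=\frac{\E[\chi(S);S_n\ge-y]}{\E\chi(S)}.
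\]
\end{Lemma}

\begin{proof}
Let $\mu$ and $\check\mu$ be the laws of $S$ and $-S$, let $\gamma(dz)=\E[e^{-qT};Z\in dz]$, and let $U=\{x_n<-y\}$. By \eqref{eq:Fr} and \eqref{eq:S}, $\mu*\check\mu$ has Fourier transform $q/(q+m)$, so it equals $\int_0^\infty qe^{-qt}p_t\,dt$. By the strong Markov property,
\[
(\mu-\gamma*\mu)*\check\mu=\E\int_0^Tqe^{-qt}\delta_{X_t}\,dt,
\]
and this measure vanishes on $U$.

Write $\check\mu=\mu_1*\mu_2$, where $\mu_1$ accounts for the Poisson points of norm larger than $\varepsilon$. Then $\mu_1=e^{-\|\pi\|}\sum_k\pi^{*k}/k!$ for a finite measure $\pi$ on $\{x_n>0\}$. It has the convolution inverse $e^{\|\pi\|}\sum_k(-\pi)^{*k}/k!$, which is carried by $\{x_n\ge0\}$. Hence $(\mu-\gamma*\mu)*\mu_2$ vanishes on $U$. As $\varepsilon\to0$ we have $\mu_2\to\delta_0$ weakly, so $\mu=\gamma*\mu$ on $U$.

Since $\Pi_q(H)=\infty$, we have $S_n<0$ almost surely, and so $\gamma*\mu$ is carried by $U$. Thus $\mu-\gamma*\mu$ is the restriction of $\mu$ to $U^c$. Integrating $\chi$ gives the result.
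\end{proof}

The following estimates are well known in fluctuation theory; compare \cite{KMR}.

\begin{Lemma}\label{lem:half}
For all $y,t,a,R>0$,
\begin{gather}
\PP(T>t)\asymp1\wedge\frac{y^s}{\sqrt t},\qquad \PP(|Z_n|>a)\asymp1-\E e^{Z_n/a}\asymp1\wedge\frac{y^s}{a^s},\label{eq:tails}\\
\PP(\sigma_R\le T)\le C(y/R)^s.\label{eq:esc}
\end{gather}
\end{Lemma}

\begin{proof}
By \eqref{eq:S}, \eqref{eq:Cauchy} and \eqref{eq:m}, we have $\E e^{S_n/a}\asymp1\wedge\sqrt q\,a^s$. For $\varepsilon\in(0,1)$,
\[
\E e^{S_n/(\varepsilon y)}-e^{1-1/\varepsilon}\,\E e^{S_n/y}\le\PP(S_n\ge-y)\le3\,\E e^{S_n/y}.
\]
Taking $\varepsilon$ small, we get $\PP(S_n\ge-y)\asymp1\wedge\sqrt q\,y^s$. Lemma \ref{lem:PR} with $\chi=1$ now gives $1-\E e^{-qT}\asymp1\wedge\sqrt q\,y^s$, and in particular $T<\infty$ almost surely. With $\xi=0$ and $q\to0$, it gives $1-\E e^{Z_n/a}\asymp1\wedge(y/a)^s$.

The upper bounds for the tails of $V=T$ and $V=|Z_n|$ follow from Markov's inequality. The lower bounds then follow from $1-\E e^{-\varepsilon V/t}\le(\varepsilon/t)\E[V\wedge t]+\PP(V>t)$ with $\varepsilon$ small. Finally, by \eqref{eq:max},
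\[
\PP(\sigma_R\le T)\le\PP(T>R^{2s})+CR^{-2s}\E[T\wedge R^{2s}]\le C(y/R)^s.\qedhere
\]
\end{proof}

We close the section with the key estimate. Set
\[
\Gamma_{\rho,\delta}(z)=(\delta\rho)^s\,e^{-|z_n|/(\delta\rho)}\,W(z/\rho),\qquad\kappa=2+2/s.
\]

\begin{Lemma}\label{lem:key}
{\rm(a)} For all $y,\rho>0$ and $\delta\in(0,1]$, we have $\E\,\Gamma_{\rho,\delta}(Z)\le Cy^s\,\Theta(\rho,\delta)$.

{\rm(b)} There is a universal $\delta_0\in(0,1)$ such that $\E\,\Gamma_{\rho,\delta}(Z)\ge cy^s\,\Theta(\rho,\delta)$ whenever $\delta\le\delta_0$ and $y\le\delta^\kappa\rho$.
\end{Lemma}

\begin{proof}
By scaling we take $\rho=1$. For $|\xi|\le1$ define real numbers $D,\varphi$ by
\[
D+i\varphi=\int_He^{x_n/\delta}(1-e^{i\xi\cdot x})\,\Pi(dx).
\]
The integral converges absolutely by \eqref{eq:near} and \eqref{eq:strip}. Moreover, $0\le D\le C$, and the average of $D$ over $\xi\in B_1$ is $\Theta(1,\delta)$.

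Let $\psi(v)=e^{v/\delta}\mathbf 1_{\{v\ge-y\}}$ and $\zeta_q=\E[e^{i\xi\cdot S}\psi(S_n)]/\E\psi(S_n)$, so that $|\zeta_q|\le1$. Apply Lemma \ref{lem:PR} with $a=\delta$ at the frequencies $\xi$ and $0$, subtract, and use \eqref{eq:S}. Letting $q\to0$ along a sequence for which $\zeta_q\to\zeta$, we obtain
\begin{equation}\label{eq:keyid}
\E\big[e^{Z_n/\delta}(1-\cos\xi\cdot Z)\big]=\big(1-\E e^{Z_n/\delta}\big)\big(\operatorname{Re}(\zeta e^{D+i\varphi})-1\big).
\end{equation}
By \eqref{eq:tails}, the right hand side is at most $C(y/\delta)^s(e^D-1)\le C(y/\delta)^sD$. Averaging in $\xi$ proves (a).

For (b) we show that $\zeta$ and $\varphi$ can be neglected. If $x^{(j)}$ are the Poisson points, then $|1-e^{i\xi\cdot S}|\le2\sum_j1\wedge|x^{(j)}|$. By Mecke's formula,
\[
\E\Big[\psi(S_n)\sum_j1\wedge|x^{(j)}|\Big]=\int_H(1\wedge|x|)\,\E\psi(S_n+x_n)\,\Pi_q(dx).
\]
Here $\psi(S_n+x_n)\le\psi(S_n)\mathbf 1_{\{x_n\ge-y\}}$. We split the integral at $|x|=\delta^2$ and use \eqref{eq:near} and \eqref{eq:strip}, which gives
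\[
|1-\zeta|\le C\delta^2+C(y/\delta^2)^s\le C\delta^2.
\]
For $\varphi$ we split at $|x|=\delta^{3/4}$. On the outer part we use the Cauchy--Schwarz inequality and $\sin^2\le2(1-\cos)$. This gives $\varphi^2\le C\delta^{3/2}+C\delta^{s/4}D$. Hence, for small $\delta$,
\[
\operatorname{Re}(\zeta e^{D+i\varphi})-1\ge D-C\varphi^2-C|1-\zeta|\ge D/2-C\delta^{3/2}.
\]
We average \eqref{eq:keyid} in $\xi$, and (b) follows from \eqref{eq:tails} and $\Theta(1,\delta)\ge c\delta$.
\end{proof}

\section{Proof of the regularity results}\label{sec:upper}

Given $z\in\partial\Omega$, we translate so that $z=0$ and set
\[
h_R(x)=\PP_x(\sigma_R\le\tau).
\]
Then $h_R=0$ in $B_R\setminus\Omega$ and $h_R=1$ outside $B_R$. By the strong Markov property,
\begin{equation}\label{eq:sub}
h_R(x)\le\E_xh_R(X_{T\wedge\sigma_R})\qquad\text{for every stopping time }T.
\end{equation}
The decay of $h_R$ controls the modulus of continuity of $u$, by an argument similar to those in \cite{AR,G2}.

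\begin{Lemma}\label{lem:red}
Let $K(r,R)\ge1$ be nonincreasing in $r$ and nondecreasing in $R$. Assume that, at every boundary point, $h_R(x)\le(r/R)^sK(r,R)$ for $|x|\le r\le R\le1$. If \eqref{eq:data} holds, then $|u(x)-u(\bar x)|\le C\Psi(|x-\bar x|)$ for distinct $x,\bar x\in\overline\Omega$, where
\[
\Psi(r)=r^s\int_r^\infty\frac{\eta(t)}{t^{1+s}(1+t)^s}\,K(r,t\wedge1)\,dt.
\]
\end{Lemma}

\begin{proof}
We will use repeatedly that $\Psi(r)/r^s$ is nonincreasing.

\smallskip\noindent\emph{Step 1.} Let $z=0\in\partial\Omega$ and $|x|\le r\le1$. By the assumption and \eqref{eq:far},
\[
\E_x\tau\le Cr^sK(r,1),\qquad\PP_x(|X_\tau|\ge t)\le\frac{Cr^sK(r,t\wedge1)}{t^s(1+t)^s}\quad\text{for }t\ge r.
\]
Therefore
\begin{equation}\label{eq:bdry}
|u(x)-g(0)|\le\eta(1)\E_x\tau+\eta(r)+\sum_{k\ge0}\eta(2^{k+1}r)\,\PP_x(|X_\tau|\ge2^kr)\le C\Psi(r),
\end{equation}
where we compared the $k$-th term with the integral over $(2^{k+1}r,2^{k+2}r)$.

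\smallskip\noindent\emph{Step 2.} Let $x_0\in\Omega$ and $d=d(x_0)$, and let $z=0$ be a nearest boundary point. By \eqref{eq:bdry}, $|u(x)-g(0)|\le C\Psi(d)(1+|x|/d)^s$ in $B_1$. Outside $B_1$ we have $|u(x)-g(0)|\le\eta(|x|)$. So $v=(u-g(0))\mathbf 1_{B_{4d}}$ satisfies $|v|\le C\Psi(d)$ and, by \eqref{eq:nu},
\[
|Lv|\le C\Psi(d)d^{-2s}+C\Psi(1)\le C\Psi(d)d^{-2s}\qquad\text{in }B_d(x_0).
\]
Rescaling \eqref{eq:int}, we get $[u]_{C^{0,s}(B_{d/2}(x_0))}\le C\Psi(d)/d^s$.

\smallskip\noindent\emph{Step 3.} Let $r=|x-\bar x|$. If $r<d(x)/2$, the estimate follows from Step 2. Otherwise both points are within distance $3r\wedge1$ of one boundary point, and it follows from \eqref{eq:bdry}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $\beta=(\alpha+s)/2$ and $R\le\rho_0$. We claim that, for small $\delta$,
\begin{equation}\label{eq:beta}
h_R(x)\le\big(|x|/(\delta R)\big)^\beta\qquad\text{for all }x.
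\end{equation}
This is trivial if $x\notin\Omega$ or $|x|\ge\delta R$. Suppose that it holds for $|x|\ge\delta^kR$, where $k\ge1$, and take $x\in\Omega$ with $\delta^{k+1}R\le|x|<\delta^kR$.

Let $\rho=|x|/\delta$, and let $T$ be the exit time from the half-space given by the hypothesis at scale $\rho$. The point $x$ is at distance at most $2|x|$ from the boundary of this half-space. So \eqref{eq:esc} gives $\PP_x(|X_{T\wedge\sigma_R}|\ge t)\le C(|x|/t)^s$ for $t\ge\rho$. Moreover, $h_R(X_{T\wedge\sigma_R})=0$ if $|X_{T\wedge\sigma_R}|<\rho$. By \eqref{eq:sub} and the induction hypothesis,
\[
h_R(x)\le\frac C{s-\beta}\,\frac{|x|^s\rho^{\beta-s}}{(\delta R)^\beta}=\frac{C\delta^{s-\beta}}{s-\beta}\Big(\frac{|x|}{\delta R}\Big)^\beta.
\]
This proves \eqref{eq:beta} if $\delta$ is small. Since $h_R\le h_{\rho_0}$ for $R\ge\rho_0$, Lemma \ref{lem:red} applies with $K=(\delta\rho_0)^{-\beta}(R/r)^{s-\beta}$. Then $\Psi(r)\le CC_0r^\alpha$, with $C$ as in the statement.
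\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Lemma \ref{lem:red}, it suffices to show that \eqref{eq:omega} at $z=0$ implies
\begin{equation}\label{eq:decay}
h_R(x)\le C(r/R)^se^{C\cE_n(r,R)}\qquad\text{for }|x|\le r\le R\le1.
\end{equation}
For $k\ge0$ set $r_k=2^{-k}R$, $a_k=r_k\omega(r_k)$, $\Theta_k=\Theta(r_k,\omega(r_k))$, and
\[
b_k=a_k^{-s}\sup\{h_R(x):|x|<r_{k+1},\ x_n\le0\},\qquad\Sigma_k=R^{-s}+\sum_{j<k}\Theta_jb_j.
\]
By \eqref{eq:omega}, $\Omega\cap B_{r_k}\subset\{x_n>-a_k\}$.

\smallskip\noindent\emph{Step 1.} Let $x\in\Omega\cap B_{r_{k+1}}$, and let $T$ be the exit time from $\{x_n>-a_k\}$. Put $y=x_n+a_k$ and $Z=X_T-x$. Consider the disjoint events
\[
F_j=\{X_T\in\Omega,\ r_{j+2}\le|X_T|<r_{j+1}\},\qquad j\ge0.
\]
Since $X_T\notin\Omega\cap B_{r_k}$, only those with $j\le k-2$ can occur. We apply \eqref{eq:sub} at time $T$ if $k=0$, and at time $T\wedge\sigma_{R/2}$ if $k\ge1$. Together with \eqref{eq:esc}, this gives
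\begin{equation}\label{eq:rec}
h_R(x)\le C(y/R)^s+\sum_{j\le k-2}b_j\,a_j^s\,\PP_x(F_j).
\end{equation}
On $F_j$ we have $|Z|\ge r_j/8$ and $|Z_n|\le a_j+x_n$. Thus Lemma \ref{lem:key}(a), with $\rho=r_j$ and $\delta=\omega(r_j)$, yields
\begin{equation}\label{eq:Fj}
a_j^s\,\PP_x(F_j)\le Cy^s\,\Theta_j\qquad\text{if }x_n\le a_j.
\end{equation}

\smallskip\noindent\emph{Step 2.} If $x_n\le0$, then \eqref{eq:Fj} holds for every $j$, and $y\le a_k$. So \eqref{eq:rec} gives $b_k\le C\Sigma_k$. It follows that $\Sigma_{k+1}\le(1+C\Theta_k)\Sigma_k$, and hence
\[
\Sigma_k\le R^{-s}\exp\Big(C\sum_{j<k}\Theta_j\Big)\le CR^{-s}e^{C\cE_n(r_k,R)}.
\]
In the last inequality we used $\Theta_0\le C$, and $\Theta_j\le C\Theta(\rho,\omega(\rho))$ for $j\ge1$ and $\rho\in[r_j,2r_j]$. The latter bound follows from \eqref{eq:ThetaPi}.

\smallskip\noindent\emph{Step 3.} Now let $x\in\Omega\cap B_{r_{k+1}}$ be arbitrary. The indices with $a_j<x_n$ satisfy $a_j\le y$. Since the events $F_j$ are disjoint, these indices contribute at most $y^s\max_{j<k}b_j\le Cy^s\Sigma_k$ to \eqref{eq:rec}. For the other indices we use \eqref{eq:Fj}. As $y\le2r_k$, we obtain $h_R(x)\le Cr_k^s\Sigma_k$.

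If $r<R/2$, choosing $k$ with $r_{k+2}\le r<r_{k+1}$ gives \eqref{eq:decay}. If $r\ge R/2$, then \eqref{eq:decay} is trivial.
\end{proof}

\section{Optimality}\label{sec:lower}

For the lower bound we must show that the mass detected by Lemma \ref{lem:key}(b) lands inside the domain. We do this first for a thin conical layer, with $T$ and $Z$ as in Section \ref{sec:prelim}.

\begin{Lemma}\label{lem:cone}
Let $\delta\le\delta_0$ and $y\le\rho_1<\rho_2$. Then
\[
y^{-s}\,\E\big[(\delta|Z|)^s;\ |Z_n|\le\delta|Z|,\ \rho_1<|Z|<\rho_2\big]\ge c\int_{\rho_1}^{\rho_2}\Theta(\rho,\delta)\frac{d\rho}\rho-C\delta^{s/2}.
\]
\end{Lemma}

\begin{proof}
Call $Q$ the left hand side and $J$ the integral on the right. For $\varepsilon\in(0,1/2)$ let
\[
I=\{\rho:(\varepsilon\delta)^{-\kappa}\rho_1\le\rho\le\rho_2\},\qquad J'=y^{-s}\int_I\E\,\Gamma_{\rho,\varepsilon\delta}(Z)\,\frac{d\rho}\rho.
\]
By Lemma \ref{lem:key}(b) and Proposition \ref{prop:Theta}(i),(iv),
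\[
J'\ge c\varepsilon\Big(J-C\delta^s\log\frac1{\varepsilon\delta}\Big)\ge c\varepsilon J-C\delta^{s/2}.
\]
This holds also if $I$ is empty. We now bound $J'$ from above, according to the position of $Z$.
\begin{itemize}
\item Suppose $|z_n|>\delta|z|$, and let $w=|z|/(2\varepsilon\rho)$. Then
\[
\frac{\Gamma_{\rho,\varepsilon\delta}(z)}{\Gamma_{2\varepsilon\rho,\delta}(z)}\le\frac{C\varepsilon^2w^2e^{-w}}{1\wedge w^2}\le C\varepsilon^2.
\]
Since $2\varepsilon I\subset[\rho_1,\rho_2]$, Lemma \ref{lem:key}(a) shows that this region contributes at most $C\varepsilon^2J$.
\item By \eqref{eq:esc}, $\PP(|Z|\ge t)\le C(y/t)^s$ for all $t$. So the region $|Z|\notin(\rho_1,\rho_2)$ contributes at most
\[
C\delta^s\int_{\rho_1}^{\rho_2}\big((\rho_1/\rho)^{2-s}+(\rho/\rho_2)^s\big)\frac{d\rho}\rho\le C\delta^s.
\]
\item Since $\int_0^\infty\Gamma_{\rho,\varepsilon\delta}(z)\,d\rho/\rho\le C(\delta|z|)^s$, the remaining region contributes at most $CQ$.
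\end{itemize}
Thus $c\varepsilon J\le C\varepsilon^2J+C\delta^{s/2}+CQ$, with constants independent of $\varepsilon$. Choosing $\varepsilon$ small and universal proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Extend $\omega$ by $\omega(1)$ on $(1,\infty)$. For a small universal $c_0\le1/3$, to be fixed below, let
\[
F(t)=c_0\int_0^t\omega,\qquad G=\{x:x_n+F(|x'|)>0\},\qquad\Omega=G\cap B_{1/2}.
\]
The set $G^c$ is convex. Since $\omega$ is concave, the gradient $c_0\omega(|x'|)x'/|x'|$ of $F(|x'|)$, taken to be $0$ at $x'=0$, varies by at most $3c_0\omega(t)$ between points at distance $t$. Hence $\Omega$ satisfies \eqref{eq:omega}. From now on we only use that $\Omega\cap B_{1/4}=G\cap B_{1/4}$.

Fix $t_0>0$, and set
\[
v(x)=\PP_x(|X_\tau|\ge t_0),\qquad A(r)=\inf\{v(x)/x_n^s:\ |x|\le r,\ x_n>0\}.
\]
The function $A$ is nonincreasing, and $v(x)\ge\E_x[v(X_T);T\le\tau]$ for every stopping time $T$.

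\smallskip\noindent\emph{Step 1.} We claim that, for a universal $M\ge2$ and all $R\le1/4$,
\begin{equation}\label{eq:Hopf}
v(p)\ge cA(R)\operatorname{dist}(p,G^c)^s\qquad\text{for }p\in G\cap B_{R/M}.
\end{equation}
Let $\rho=R/M$, $t=\rho^{2s}$ and $y=\operatorname{dist}(p,G^c)\le\rho$. By convexity, $G$ contains an open half-space in which $p$ lies at distance $y$ from the boundary. Let $T$ be the exit time from it. By Lemma \ref{lem:half},
\[
\PP_p(T>t)\ge c(y/\rho)^s,\qquad\PP_p(\sigma_R\le T)\le CM^{-s}(y/\rho)^s.
\]
By the Markov property at time $t/2$, \eqref{eq:tails} and \eqref{eq:heat},
\[
\PP_p(T>t,\ |X_t\cdot n|\le\varepsilon\rho)\le C\varepsilon(y/\rho)^s.
\]
We fix $M$ large and $\varepsilon$ small, and we require $c_0\le\varepsilon/M$, so that $G\cap B_R\subset\{x_n>-\varepsilon\rho\}$. Then, with probability at least $c(y/\rho)^s$, the path stays in $G\cap B_R$ up to time $t$ and $X_t\cdot n>\varepsilon\rho$. On this event $v(X_t)\ge A(R)(\varepsilon\rho)^s$, and \eqref{eq:Hopf} follows.

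\smallskip\noindent\emph{Step 2.} We claim that $A(t_0)\ge ct_0^{-s}$ if $t_0\le R_0$, for a universal $R_0\le1/4$. Let $|x|\le t_0$ and $y=x_n>0$, and let $T$ be the exit time from $\{x_n>0\}$. By Lemma \ref{lem:half}, for a large universal $M'$,
\[
\PP_x\big(X_T\cdot n<-t_0,\ T<\sigma_{M't_0}\big)\ge c(y/t_0)^s.
\]
Set $R_0=1/(4M')$, and fix $c_0$ so that also $c_0\le1/M'$. On this event we then have $\tau=T$ and $|X_\tau|\ge t_0$, which proves the claim.

\smallskip\noindent\emph{Step 3.} We claim that
\begin{equation}\label{eq:gain}
A(r)\ge\big(c\,\cE_n(r,R)-C\big)A(R)\qquad\text{for }r\le R\le1/4.
\end{equation}
Since $\Theta\le C$, we may assume $r<R/(4M)$. For $j\ge0$, let $I_j$ be the interior of the interval
\[
\{\rho\in(2r,R/(2M)):2^{-j}\le\omega(\rho)<2^{1-j}\},
\]
and let $\delta_j=2^{-j}\min\{\delta_0,c_0/64\}$. Define
\[
\phi(z)=\sum_j(\delta_j|z|)^s\,\mathbf 1_{\{|z|\in I_j,\ |z_n|\le\delta_j|z|\}}\le R^s.
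\]
Let $|x|\le r$ and $y=x_n>0$. Let $T$ be the exit time from $\{x_n>0\}$, and put $Z=X_T-x$.

Suppose that $|Z|\in I_j$ and $|Z_n|\le\delta_j|Z|$. Then $p=X_T$ satisfies $|p|<R/M$, $|p'|\ge|Z|/4$ and $p_n\ge-\delta_j|Z|$. By the concavity of $\omega$,
\[
F(|p'|)\ge c_0|Z|\,\omega(|Z|)/32\ge2\delta_j|Z|.
\]
Hence $\operatorname{dist}(p,G^c)\ge\delta_j|Z|/2$. By \eqref{eq:Hopf} we therefore always have $v(X_T)\ge cA(R)\phi(Z)$. Since $T\le\tau$ on $\{T<\sigma_R\}$, \eqref{eq:esc} gives
\[
v(x)\ge cA(R)\big(\E_x\phi(Z)-R^s\,\PP_x(\sigma_R\le T)\big)\ge cA(R)\big(\E_x\phi(Z)-Cy^s\big).
\]
By Lemma \ref{lem:cone} and Proposition \ref{prop:Theta}(iv),
\[
y^{-s}\,\E_x\phi(Z)\ge\sum_j\Big(c\int_{I_j}\Theta(\rho,\delta_j)\frac{d\rho}\rho-C\delta_j^{s/2}\Big)\ge c\,\cE_n(r,R)-C.
\]
This proves \eqref{eq:gain}.

\smallskip\noindent\emph{Step 4.} By \eqref{eq:gain}, there is a universal $C_1$ such that $A(r)\ge2A(R)$ whenever $\cE_n(r,R)\ge C_1$. Cutting $(r,t_0)$ into such intervals, we get $A(r)\ge2^{\lfloor\cE_n(r,t_0)/C_1\rfloor}A(t_0)$. With Step 2, this yields
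\begin{equation}\label{eq:low}
\PP_{rn}(|X_\tau|\ge t)\ge c\,\vartheta(t),\qquad\vartheta(t)=(r/t)^se^{c_1\cE_n(r,t)},\qquad r\le t\le R_0.
\end{equation}
We decrease the universal constant $c_1$ so that $c_1\Theta\le s/2$. Then $\int_t^{R_0}\vartheta(\rho)\,d\rho/\rho\le(2/s)\vartheta(t)$. So the tails of $|X_\tau|$ dominate those of the measure $c\,\vartheta(t)\,dt/t$ on $(r,R_0)$. Since $\eta$ is nondecreasing,
\[
u(rn)-u(0)=\E_{rn}\eta(|X_\tau|)\ge c\int_r^{R_0}\eta(t)\vartheta(t)\,\frac{dt}t.
\]
For $r\le R_0/2$ we may replace the upper limit by $1$, because $\eta$ is concave and $\vartheta$ is decreasing. This is the first assertion.

The solution with $f=1$, $g=0$ is $\E_x\tau$. By \eqref{eq:max}, $\E_{rn}\tau\ge c\,\PP_{rn}(|X_\tau|\ge R_0)$ for $r\le R_0/2$. The second assertion now follows from \eqref{eq:low}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:s}]
The two conditions are sufficient by Theorem \ref{thm:upper}. Conversely, $g=\eta(|x|)$ satisfies \eqref{eq:data}, because $\eta$ is concave. By Theorem \ref{thm:lower}, a uniform $C^{0,s}$ estimate bounds both $\int_r^1\eta(t)t^{-1-s}dt$ and $\cE_n(r,1/2)$, uniformly in $r$ and $n$. The statements on $\cE(0,1)$ follow from Proposition \ref{prop:Theta}.

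For the last assertion, take a concave $\omega$ with $\omega(t)=\ell^{-1}(\log\ell)^{-2}$ near $0$, where $\ell=\log(1/t)$. It satisfies the Dini condition, but not \eqref{eq:2sDini} when $s\le1/2$. Take $n=e_N$, and let $\Omega$ be any $C^{1,\mathrm{Dini}}$ domain of diameter at most $1$ which coincides with $G$ in $B_{1/4}$. The proof of Theorem \ref{thm:lower} gives $u(rn)/r^s\to\infty$ as $r\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Lip}]
By Proposition \ref{prop:Theta}(i),
\[
\cE(r,t)\le C\Phi_s(\delta)\log(t/r)+C\log(1/\rho_0),
\]
and the regularity follows from Theorem \ref{thm:upper}. For $L=\sum_i(-\partial_{ii})^s$, apply Theorem \ref{thm:lower} with $\omega\equiv\delta$, $n=e_N$, $f=1$ and $g=0$. By Proposition \ref{prop:Theta}(iii), $u(rn)\ge cr^{s-c\Phi_s(\delta)}$, while $u(0)=0$. If $\nu(dy)\le\Lambda|y|^{-N-2s}dy$, then $\Theta_n(\rho,\delta)\asymp\delta$, and the same two arguments apply.
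\end{proof}

\end{document}
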